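\documentclass[11pt,hidelinks]{article}

\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{conjecture*}{Planted dense subgraph conjecture}
\theoremstyle{remark} \newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Raise}{\mathsf{Raise}}
\newcommand{\Prefix}{\mathsf{Prefix}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\I}{I}

\title{Online matching games in bipartite expanders:\\ the exact threshold for efficient strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online matching game, left nodes of a known bipartite graph arrive and depart, at most $K$ are present at a time, and each arrival is assigned to a neighbor for its whole stay. If every set of at most $K$ left nodes expands by a constant factor $e$, some strategy keeps the load of all right nodes constant. We determine when such a strategy can be computed. For left degree $D$, the threshold is $e=\lfloor (D-1)/2\rfloor$.

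Above the threshold, we obtain constant load in polynomial time, and load $O(\log N)$ in time $O(D\log N)$ per request, where $N$ is the number of left nodes. For odd $D$, the second bound also holds at the threshold. In all remaining cases, we show that for some $\delta>0$, even load $N^{\delta}$ cannot be achieved in time $2^{N^\delta}$ per request. This lower bound assumes that planted dense subhypergraphs are subexponentially hard to detect below the log-density threshold. Under this assumption, Hall's condition gives efficient online matching with logarithmic load exactly when $D\le 3$, and both open questions of Bauwens and Zimand have negative answers. An assumption of this kind is necessary: any approximation algorithm for minimum $k$-union gives a strategy whose load is proportional to its ratio.
\end{abstract}

\section{Introduction}

Consider a bipartite graph with $N$ left nodes and left degree at most $D$. Let $\N(S)$ be the set of neighbors of $S$. The graph has \emph{$e$-expansion up to $K$} if $\#\N(S)\ge e\#S$ for all left sets $S$ with $\#S\le K$. By Hall's theorem, $1$-expansion up to $K$ holds exactly when any $K$ left nodes can be given distinct neighbors. These neighbors can be found in polynomial time.

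How much of this survives when left nodes come and go, and assignments cannot be changed? Feldman, Friedman, and Pippenger~\cite{FFP} showed that the existence part survives, but their algorithm needs exponential time. Efficient algorithms are known when the expansion is large compared to the degree~\cite{ABCRSS,BZ}, and Bauwens and Zimand~\cite{BZ} asked whether Hall's condition is enough. For each $D$, we find the expansion at which efficient algorithms begin to exist. Our algorithms are unconditional. The matching lower bound is a reduction from the planted dense subgraph problem.

\subsection*{Online matching game}

We use the game from~\cite{BZ}.

\medskip\noindent
\textbf{Game.}
A graph and integers $K$ and $\ell$ are known to two players, Requester and Matcher. The position is a set $M$ of edges, called the matching, which starts out empty. In each round, Requester \emph{retracts} some edges, leaving at most $K-1$, and \emph{requests} a left node. If this node is unmatched, Matcher has to add one of its edges to $M$. The \emph{load} of a right node is its number of edges in $M$. Matcher loses as soon as some load exceeds $\ell$.

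\begin{definition*}
If Matcher can play forever without losing, the graph has \emph{online matching up to $K$ with load $\ell$}.
\end{definition*}

Every graph with $e$-expansion up to $K$ has online matching up to $K$ with load $\lceil 3/e\rceil$, by the argument of~\cite{FFP} (see appendix~\ref{a:ffp}). The question is how to compute Matcher's moves. The algorithm receives the graph and $K$, and may keep a data structure. We assume that the graph has size $\poly(N)$. Running times count operations on words of $O(\log N)$ bits, in a memory that is initially zero.

Bauwens and Zimand showed that $(\frac23D+2)$-expansion gives load $1$ in polynomial time, and load $O(\log N)$ in time $O(D\log N)$. An earlier polynomial-time algorithm of Aggarwal et al.~\cite{ABCRSS} covers expansion $\frac12D+O(1)$. Throughout the paper, let
\[
  r=\Big\lfloor \frac{D-1}{2}\Big\rfloor .
\]

\begin{theorem}\label{th:alg}
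Consider a graph with left size $N$ and left degree at most $D$.
\begin{itemize}
\item[(a)] If it has $(r+\eps)$-expansion up to $K$ for some $\eps>0$, then it has online matching up to $K$ with load $2\lceil 4/\eps\rceil-1$ in time $\poly(N)$ per request.
\item[(b)] If $D\ge3$ is odd and it has $r$-expansion up to $K$, then it has online matching up to $K$ with load $O(\log N)$ in time $\poly(N)$ per request.
\end{itemize}
In case (a) with fixed $\eps$, and in case (b), load $O(\log N)$ is also achieved in worst-case time $O(D\log N)$ per request and per retraction.
\end{theorem}

The main result is that nothing comparable is possible for any other pair $(D,e)$. If $\mathrm P=\mathrm{NP}$, the strategy of~\cite{FFP} runs in polynomial time, so we need a hardness assumption.

Call $(a,\alpha,\beta,\gamma)$ \emph{admissible} if $a\ge2$ is an integer, $0<\beta<\alpha<a-1$, $0<\gamma<\frac12$, and $\gamma(a-1-\beta)<a-1-\alpha$. Let
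\[
  w=\lceil n^\gamma\rceil,\qquad p=n^{\alpha-a+1},\qquad \pi=w^{\beta-a+1}.
\]
The last admissibility condition says that $\pi$ is much larger than $p$. In a \emph{null} hypergraph, each $a$-element subset of $[n]$ is a hyperedge independently with probability $p$. In a \emph{planted} hypergraph, a random set $W$ of $w$ vertices is chosen first, and its subsets have probability $\pi$ instead.

\begin{conjecture*}
For all admissible parameters there is a $\delta>0$ such that no randomized algorithm running in time $2^{n^\delta}$ distinguishes null from planted hypergraphs with error $o(1)$.
\end{conjecture*}

The condition $\beta<\alpha$ is the log-density threshold of Bhaskara et al.~\cite{BCCFV}. The statement above strengthens the ``dense versus random'' conjecture of~\cite{CDK,CDM} in two ways: the dense instance is random, and the time bound is subexponential. It is the prediction of the low-degree method. Dhawan, Mao, and Wein~\cite{DMW} proved that no polynomial of degree $n^{o(1)}$ separates the two distributions in this range (their $W$ has binomial size). For graphs there are also sum-of-squares lower bounds of degree $n^{\Omega(1)}$~\cite{JPRX}.

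\begin{theorem}\label{th:hard}
Assume the conjecture. Fix $D$ and $e>0$ such that either $e<r$, or $e=r$ and $D$ is even. Then there is a $\delta>0$ for which no algorithm using time $2^{N^\delta}$ per round achieves online matching up to $K$ with load $N^\delta$ on all graphs with left degree $D$ and $e$-expansion up to $K$.

This holds even for randomized algorithms that are only required to survive each fixed finite sequence of requests and retractions with probability $1/2$.
\end{theorem}

The table lists the best load for fixed $D$ and $e>0$. The entries $N^{\Omega(1)}$ are conditional.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
expansion & unlimited time & time $\poly(N)$ & time $O(D\log N)$\\
\hline\hline
$e>r$ & $O(1)$ & $O(1)$ & $O(\log N)$\\ \hline
$e=r$, $D$ odd & $O(1)$ & $O(\log N)$ & $O(\log N)$\\ \hline
$e=r$, $D$ even & $O(1)$ & $N^{\Omega(1)}$ & $N^{\Omega(1)}$\\ \hline
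$e<r$ & $O(1)$ & $N^{\Omega(1)}$ & $N^{\Omega(1)}$\\ \hline
\end{tabular}
\end{center}

Open question 2 of~\cite{BZ} asks whether $1$-expansion gives load $O(\log N)$ in time $\poly(D\log N)$, or at least in time $\poly(N)$. The answer is yes for $D\le3$. Under the conjecture it is no for every $D\ge4$. Open question 1, which asks for constant load from constant expansion, then has a negative answer too.

\begin{remark*}
The reduction turns a polynomial-time strategy with load $\ell$ into a distinguisher with running time $n^{O(\ell)}$ (proposition~\ref{p:reduction}). Hence hardness for polynomial time already excludes constant load, and hardness for quasipolynomial time excludes polylogarithmic load.
\end{remark*}

Finding small dense subhypergraphs is also the only obstacle. In \emph{minimum $k$-union}, one is given a family of sets and has to select $k$ of them whose union is as small as possible.

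\begin{proposition}\label{p:mku}
Suppose that minimum $k$-union for at most $N$ sets has a deterministic polynomial-time $\lambda(N)$-approximation. Then $1$-expansion up to $K$ implies online matching up to $K$ with load $O(\lambda(N))$ in time $\poly(N)$ per request.
\end{proposition}

So any assumption that yields theorem~\ref{th:hard} implies that minimum $k$-union is hard to approximate within a polynomial factor. With the algorithm of~\cite{CDM}, the proposition gives load $O(N^{1/4+\eps})$ unconditionally.

\subsection*{Proof ideas}

The strategy of~\cite{FFP} keeps the matching \emph{safe}: any $K$ unmatched left nodes still fit into the remaining capacity. Our algorithms test safety efficiently. We extend the set of heavily loaded right nodes to a set $Z$ outside which the graph still expands. A violation of safety can then be found among the left nodes whose neighbors all lie in $Z$. If there are at most $K$ of them, one flow computation decides the matter.

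The value $r$ appears when we construct $Z$. For odd $D$, each left node has at most $r$ neighbors outside $Z$ or at most $r$ neighbors inside $Z$. If $e>r$, the nodes of the first kind are few, and we add their neighbors to $Z$. The nodes of the second kind expand outside $Z$.

For the lower bound, the left nodes are the $a$-element subsets of $[n]$, and each gets a random color. A left node is adjacent to its $a$ vertices and to $D-a$ copies of its color. When Requester asks for all hyperedges of a small dense subhypergraph, its vertices can absorb only a small fraction of them. The others must go to their colors. He repeats this with subhypergraphs that all contain a hyperedge of one target color, and each time he keeps only this hyperedge.

Matcher could protect the target if she knew which color it was. To hide it, Requester first attacks every color of the subhypergraph, recursively and in random order. What still singles out the target is that it occurs in a small dense subhypergraph together with colors attacked earlier. That subhypergraph has not been requested yet, and noticing it amounts to solving the planted problem.

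\subsection*{Application: non-blocking connectors}

A network is a \emph{wide-sense non-blocking connector} if some strategy can forever connect idle outputs to requested inputs, while old connections are released, without rerouting and without connections of different inputs sharing a node. The connectors of~\cite{FFP} are built from expanders. Those of~\cite{BZ} have fast path finding because the expanders are chosen to be lossless. Some such choice is unavoidable.

\begin{corollary}\label{c:conn}
Assume the conjecture, only for polynomial time. Then no polynomial-time path finding algorithm works for all wide-sense non-blocking connectors of depth $2$ whose inputs have degree $8$.
\end{corollary}

\subsection*{Open questions}

\textbf{Open question 1.} For odd $D$ and $e=r$, is constant load possible in polynomial time? The first case is Hall's condition with $D=3$.

\medskip\noindent
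\textbf{Open question 2.} Can polylogarithmic load under Hall's condition be excluded using only one-way functions, or a worst-case assumption?

\subsection*{Road map}

Section~\ref{s:poly} proves the polynomial-time part of theorem~\ref{th:alg}, and proposition~\ref{p:mku}. Section~\ref{s:fast} proves the fast part. Section~\ref{s:hard}, which is independent of these, proves theorem~\ref{th:hard} and the corollary. The appendices contain the slow strategy, the strategy for short games, an expansion estimate, and related work.

\section{Polynomial time online matching}\label{s:poly}

Fix a load bound $\ell$ and a matching $M$ that respects it. The \emph{free capacity} of a right node is $\ell$ minus its load. For a set $S$ of unmatched left nodes, let
\[
  \sigma(S)=(\text{total free capacity of }\N(S))-\#S .
\]
We call $M$ \emph{safe} if $\sigma(S)\ge0$ for all such $S$ with $\#S\le K$. The next lemma is proven in appendix~\ref{a:ffp}.

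\begin{lemma}[after \cite{FFP}]\label{l:ffp}
Suppose the graph has $e$-expansion up to $K$ and $\ell e\ge3$. The empty matching is safe, and retractions preserve safety. If $M$ is safe, $\#M<K$, and $x$ is unmatched, then some edge at $x$ extends $M$ to a safe matching.
\end{lemma}

For a right set $Z$, let $\I(Z)$ be the set of left nodes whose neighbors all lie in $Z$.

\begin{definition*}
Let $c,d$ be positive integers. A \emph{$(c,d)$-closure algorithm} receives a right set $Y$ with $\#Y\le K/c$ and computes in time $\poly(N)$ a right set $Z\supseteq Y$ such that
\begin{itemize}
\item[(i)] $\#\I(Z)\le K$, and
\item[(ii)] every set $S$ of at most $K$ left nodes outside $\I(Z)$ has at least $\#S/d$ neighbors outside $Z$.
\end{itemize}
\end{definition*}

\begin{proposition}\label{p:closure}
A graph with $e$-expansion up to $K$ and a $(c,d)$-closure algorithm has online matching up to $K$ with load $\ell=\max\{c+d-1,\lceil3/e\rceil\}$ in time $\poly(N)$ per request.
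\end{proposition}

\begin{proof}
Matcher tries the edges at the requested node until the result is safe. By lemma~\ref{l:ffp}, it suffices to test safety of a matching with at most $K$ edges.

Let $Y$ be the set of right nodes with load at least $c$. Then $\#Y\le K/c$, and we compute $Z$. Each node outside $Z$ has free capacity at least $d$. Let $S$ be a set of at most $K$ unmatched nodes and let $S'=S\setminus\I(Z)$. By (ii),
\[
  \sigma(S)\;\ge\;\sigma(S\cap\I(Z))+d\cdot\#(\N(S')\setminus Z)-\#S'\;\ge\;\sigma(S\cap\I(Z)).
\]
Together with (i), this shows that the matching is safe if and only if $\sigma\ge0$ on all sets of unmatched nodes in $\I(Z)$. By Hall's theorem, this holds if and only if these nodes can be assigned simultaneously within the free capacities. That is a maximum flow problem.
\end{proof}

We give three closure algorithms. Each starts from $Z=Y$ and an empty set $A$ of left nodes. To \emph{absorb} a left node means to add it to $A$ and its neighbors to $Z$. The \emph{outer degree} of a left node is its number of neighbors outside the current $Z$. Only nodes outside $A$ are candidates for absorption.

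\begin{lemma}\label{l:above}
Suppose the graph has $(r+\eps)$-expansion up to $K$, and $K>c=\lceil4/\eps\rceil$. Then it has a $(c,c)$-closure algorithm.
\end{lemma}

\begin{proof}
Let $t=\lceil2/\eps\rceil$. Apply the following rules as long as possible.
\begin{itemize}
\item Absorb a node of outer degree at most $r$.
\item Absorb $t$ nodes of outer degree exactly $r+1$ that have a common neighbor outside $Z$.
\end{itemize}
At the end $A=\I(Z)$, because of the first rule.

\emph{Proof of (i).} Suppose that at least $K$ nodes are absorbed, and consider the first $K$. Apart from the common neighbors in the second rule, each adds at most $r$ nodes to $Z$. They are involved in at most $K/t+1$ applications of that rule. By expansion,
\[
  (r+\eps)K\;\le\;\#Y+rK+K/t+1\;\le\;\tfrac{\eps}{4}K+rK+\tfrac{\eps}{2}K+1 .
\]
This gives $K\le4/\eps$, which contradicts $K>c$.

\emph{Proof of (ii).} Split $S$ into the set $S_1$ of nodes with outer degree $r+1$ and the set $S_2$ of nodes with larger outer degree. A right node outside $Z$ is adjacent to at most $t-1<2/\eps$ nodes of $S_1$. So $S_1$ has at least $\frac\eps2\#S_1$ neighbors outside $Z$. Since $D\le2r+2$, each node of $S_2$ has at most $r$ neighbors in $Z$. By expansion, $S_2$ has at least $\eps\#S_2$ neighbors outside $Z$. One of the two parts contains half of $S$, which gives at least $\frac\eps4\#S$ neighbors.
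\end{proof}

\begin{lemma}\label{l:at}
Suppose that $D=2r+1\ge3$ and the graph has $r$-expansion up to $K$. If $K>c=8\lceil\log N\rceil+4$, then it has a $(c,5)$-closure algorithm.
\end{lemma}

\begin{proof}
In each step we absorb a set $B$ with $\#B\le c/2$ that has at most $r\#B-1$ neighbors outside $Z$. If some node has outer degree less than $r$, it alone forms such a set.

Otherwise, build a multigraph $\Gamma$ on the right nodes outside $Z$. Each left node of outer degree $r$ or $r+1$ contributes one edge, which joins two of its neighbors outside $Z$, or is a loop if there is only one. Apart from the endpoints, this left node has at most $r-1$ neighbors outside $Z$. Repeatedly delete vertices of degree at most $4$ from $\Gamma$, counting loops twice. If nothing remains, the algorithm stops.

If something remains, it has minimum degree $5$ or more, and hence fewer than $N$ vertices. Grow a breadth-first tree in it, and let $h=\lceil\log N\rceil$. At least two non-tree edges touch vertices of depth less than $h$. Otherwise each of these vertices would have two children, and there would be $2^h\ge N$ vertices at depth $h$. Two such edges, with the tree paths from their endpoints to the root, form a subgraph with $k\le4h+2=c/2$ edges and $k-1$ vertices. The corresponding $k$ left nodes have at most $k-1+(r-1)k=rk-1$ neighbors outside $Z$. We absorb them.

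\emph{Proof of (i).} After $j$ steps, $\#\N(A)\le\#Y+r\#A-j$. After $\#Y+1$ steps we would have $\#A\le(K/c+1)c/2\le K$ and $\#\N(A)<r\#A$, which violates expansion. So there are at most $\#Y$ steps, and $\I(Z)=A$ has at most $K$ elements.

\emph{Proof of (ii).} Let $S_1$ consist of the nodes of $S$ with outer degree $r$ or $r+1$, and let $S_2$ be the rest. In the last $\Gamma$, each deleted vertex removed at most $4$ edges. So $S_1$ has at least $\#S_1/4$ neighbors outside $Z$. Each node of $S_2$ has at most $r-1$ neighbors in $Z$, so $S_2$ has at least $\#S_2$ neighbors outside $Z$. The larger of the two bounds is at least $\#S/5$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:alg}, parts (a) and (b).]
Take $c$ from lemma~\ref{l:above} or lemma~\ref{l:at}. If $K\le c$, every strategy has load at most $c$. Otherwise apply proposition~\ref{p:closure}. In case (a) we have $\lceil3/e\rceil\le c$, so the load is $2c-1$.
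\end{proof}

\begin{proof}[Proof of proposition~\ref{p:mku}.]
We give a $(5,\lceil2\lambda\rceil)$-closure algorithm. For each $k\le\min\{K,N-\#A\}$, run the approximation algorithm on the sets $\N(x)\setminus Z$ with $x\notin A$. If it finds $k$ sets whose union has at most $k/2$ elements, absorb these $k$ nodes and start again. At the end, every $k\le K$ nodes outside $A$ have more than $k/(2\lambda)$ neighbors outside $Z$. This gives $A=\I(Z)$ and (ii).

For (i), note that $\#Z\le\#Y+\#A/2$ at all times. While $\#A<K$, expansion gives $\#A\le\#Z$, and hence $\#Z\le2\#Y\le2K/5$. The next step adds at most $K/2$ nodes to $Z$. Afterwards $\#Z<K$, and by expansion we still have $\#A<K$.
\end{proof}

\section{Fast online matching}\label{s:fast}

We follow the plan of~\cite[section 3]{BZ}. A greedy strategy handles most requests, and a slow strategy, run in the background, reserves edges for the others. Here the closure algorithm decides which nodes need a reservation. The greedy part is the next lemma. It is a version of~\cite[proposition 3.1]{BZ}, and appendix~\ref{a:greedy} contains a proof.

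\begin{lemma}\label{l:greedy}
In a graph with $(1/d)$-expansion up to $K$, Matcher can play $T$ rounds with load $O(d\log T)$, using time $O(D\log T+\log K)$ per request and per retraction.
\end{lemma}

\begin{proposition}\label{p:fast}
In the setting of proposition~\ref{p:closure}, suppose that $d\ge1/e$. Then load $O(\ell+d\log N)$ is achieved in time $O(D\log N)$ per request and per retraction.
\end{proposition}

In lemma~\ref{l:above} with fixed $\eps$, and in lemma~\ref{l:at}, we have $1/e\le d=O(1)$ and $\ell=O(\log N)$. So the proposition completes the proof of theorem~\ref{th:alg}.

\begin{proof}
Divide the game into phases of $T=\poly(N)$ rounds. Two identical machines serve the requests of alternate phases. A machine makes two kinds of matches. \emph{Reserved} edges come from two private instances of the strategy of proposition~\ref{p:closure}, which together can hold $2K$ edges. \emph{Greedy} matches come from lemma~\ref{l:greedy}. For each right node, the machine counts its current greedy matches.

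\emph{Preparation.} During its idle phase, a machine processes the retractions of its own matches and performs the following computation, a constant number of operations per round. We choose $T$ large enough for it to finish.

It scans the counters and lets $Y$ be the set of nodes whose counter is at least $c$ when read. Counters only decrease in this phase. So $\#Y\le K/c$, and all counters outside $Y$ end up below $c$. It computes $Z$ from $Y$. It then releases each reserved edge that it is not using as a match at the time of inspection. At most $K$ reserved edges remain, because each was a match when the phase began. So there is room to reserve an edge for each node of $\I(Z)$ that lacks one, and it does so. Finally, it builds the graph obtained by deleting $Z$ and $\I(Z)$. This graph has $(1/d)$-expansion up to $K$, and the machine starts a new instance of lemma~\ref{l:greedy} on it. For the very first phase we use $Z=\emptyset$, which needs no preparation.

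\emph{Requests and retractions.} A requested node in $\I(Z)$ gets its reserved edge. Other requests go to the greedy instance. When a greedy match is retracted, its counter is decreased, and if the match was made in the current phase, the greedy instance is informed. A retracted reserved edge is only marked as unused. Each operation takes time $O(D\log N)$.

\emph{Load.} The reserved edges of a machine have load at most $2\ell$. During a phase, nodes in $Z$ get no greedy matches. Every other node starts with fewer than $c$ of them and gains $O(d\log T)$. So each counter stays below $c+O(d\log N)$ forever. Adding up the two machines gives the bound.
\end{proof}

\section{Hardness below the threshold}\label{s:hard}

Fix $D$ and $e$ as in theorem~\ref{th:hard}. In both cases of the theorem, $D\ge\lfloor e\rfloor+\lceil e\rceil+2$. Let
\[
  a=\lfloor e\rfloor+2,\qquad b=D-a,\qquad \alpha=\frac{a-1-e}{4},\qquad\beta=\frac\alpha2,\qquad\gamma=\frac{\alpha}{4a(2a+1)} .
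\]
Then $b\ge e$ and $0<\alpha\le\frac14$, and $(a,\alpha,\beta,\gamma)$ is admissible. The following reduction uses no assumption. The functions $\ell$ and $\tau$ are understood to be efficiently computable.

\begin{proposition}\label{p:reduction}
Let $1\le\ell(N)\le N^{\beta\gamma/(6a)}$. Suppose a randomized algorithm plays as Matcher with load $\ell(N)$ in time $\tau(N)$ per round. Suppose that on every graph with left degree $D$ and $e$-expansion up to $K$, it survives every fixed finite sequence of requests and retractions with probability at least $1/2$. Then null and planted hypergraphs with the above parameters can be distinguished with error $o(1)$ in time $\tau(N)\cdot N^{O(\ell(N))}$, where $N=\binom na$.
\end{proposition}

We first derive the results of the introduction.

\begin{proof}[Proof of theorem~\ref{th:hard}.]
For $\ell=\lfloor N^\delta\rfloor$ and $\tau=2^{N^\delta}$, the distinguisher runs in time $2^{O(n^{a\delta}\log n)}$. For small $\delta$ this contradicts the conjecture.
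\end{proof}

\begin{proof}[Proof of corollary~\ref{c:conn}.]
Take $D=8$ and $e=3$. Given a graph with these parameters, use its left nodes as inputs and join every right node to each of $K$ outputs. By lemma~\ref{l:ffp} with $\ell=1$, this network is wide-sense non-blocking. A path finding algorithm gives online matching with load $1$: connect the requested node to an idle output, and match it to the middle node of the path. Apply the proposition with $\ell=1$.
\end{proof}

The rest of the section proves the proposition. We assume that $n$ is large, and constants may depend on $D$ and $e$. We ignore the negligible error from sampling with finite precision.

\subsection*{The graph}

Let $w,p,\pi$ be as in the introduction, and define
\[
  Q=w^{3a},\qquad K=w^{4a},\qquad R=\lceil Qw^{\beta/2}/p\rceil,\qquad s=\frac{Q}{Rp},\qquad L=2b\ell .
\]
Define $\rho$ by $(1-\rho)(1-sp)=1-s\pi$. We have $s=(1-o(1))w^{-\beta/2}$. Also $p\le n^{-3/4}=o(\pi)$, so $\rho=(1-o(1))s\pi$. The following estimates are immediate:
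\begin{equation}\label{eq:par}
\begin{gathered}
  L=O(w^{\beta/6}),\qquad \rho\tbinom wa=\Theta(w^{1+\beta/2}),\qquad Q/R=sp\le w^{-a},\\
  K^{2a+1}=O(n^{\alpha}),\qquad R\ge n^{e+3\alpha},\qquad R/N=O(1/n).
\end{gathered}
\end{equation}

A \emph{coloring} $\chi$ assigns a color in $[R]$ to each $a$-element subset of $[n]$. The left nodes of the graph $G_\chi$ are these subsets. Its right nodes are the $n$ \emph{vertices} and $b$ \emph{copies} of each color. A left node $x$ is adjacent to its $a$ vertices and to the $b$ copies of $\chi(x)$. So the left degree is $D$. The next lemma is a union bound, given in appendix~\ref{a:exp}.

\begin{lemma}\label{l:exp}
For uniformly random $\chi$, the graph $G_\chi$ has $e$-expansion up to $K$ with probability $1-o(1)$.
\end{lemma}

We simulate Matcher on $G_\chi$ whether or not it expands. An illegal reply, or one that takes more than $\tau$ steps, counts as a loss.

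\subsection*{Requester's strategy}

Different parts of the strategy may want the same left node, so we use \emph{tickets}. A left node is requested when it gets its first ticket, and its match is retracted when its last ticket is returned.

\medskip\noindent
\emph{Procedure $\Raise(y,h)$, for a color $y$ and an integer $h\ge0$.} If $h=0$ or no left node has color $y$, do nothing. Otherwise:
\begin{enumerate}
\item Choose a uniformly random left node $x$ of color $y$, and a uniformly random set $W\supseteq x$ of $w$ vertices. Let $S$ contain $x$, and each other $a$-element subset of $W$ independently with probability $\rho$.
\item Choose a uniformly random set of $Q+1$ colors that contains $\chi(S)$, and list it in uniformly random order.
\item For each color $y'$ in the list, run $\Raise(y',h-1)$.
\item Take a ticket for each node in $S$, in lexicographic order.
\item Keep the ticket for $x$ from step 4 and the tickets left by the subcall $\Raise(y,h-1)$. Return all other tickets from steps 3 and 4.
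\end{enumerate}

A completed call leaves at most $h$ tickets. During $\Raise(y,L)$ there are therefore at most $L((Q+1)L+w^a)\le K$ tickets, and Requester obeys the rules. The call takes $N^{O(\ell)}$ rounds, and it never looks at Matcher's replies.

\subsection*{From a strategy to a test}

A \emph{triple} $(\chi,x,C)$ consists of a coloring, a left node, and a set of $Q$ colors. We define two distributions. In both, $\chi$ and $x$ are uniform and independent.
\begin{itemize}
\item In an \emph{ideal} triple, $C$ is uniform and independent of $\chi$ and $x$.
\item In a \emph{real} triple, we generate $W$, $S$, and the list from $x$ as in steps 1 and 2. Then $C$ is the set of listed colors other than $\chi(x)$.
\end{itemize}

\begin{lemma}\label{l:test}
From Matcher's algorithm one obtains at most $L^2$ randomized tests, each running in time $\tau N^{O(\ell)}$. For one of them, the probability of accepting a real triple exceeds that of accepting an ideal triple by at least $1/(6L)$.
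\end{lemma}

\begin{proof}
Choose $\chi$ uniformly. Let $y$ be the color of a uniformly random left node, and run $\Raise(y,L)$ against Matcher. This call runs $\Raise(y,L-1)$ as a direct subcall, which runs $\Raise(y,L-2)$, and so on. We name these the \emph{main calls}. Let $x_h$ be the node chosen in the main call at level $h$, and let $C_h$ be the set of its listed colors other than $y$. Given $\chi$, each $x_h$ is uniform among all left nodes. So $(\chi,x_h,C_h)$ is a real triple.

Let $A_h$ be the event that, at the end of step 4 of the main call at level $h$, Matcher has not lost and $x_h$ is matched to a vertex.

\medskip\noindent
\emph{Proof that $\Pr[A_h]\ge1/5$ for some $h$.}
Given $\chi$ and $y$, the nodes $x_1,\dots,x_L$ are independent and uniform in the class of $y$. A class of size $m$ is selected with probability $m/N$, so two given nodes $x_h$ coincide with probability at most $R/N$. By~\eqref{eq:par}, they are all distinct with probability $1-o(1)$. By lemma~\ref{l:exp}, Matcher survives with probability at least $\frac12-o(1)$.

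Suppose both things happen. The ticket that the main call takes for $x_h$ is never returned, so the match of $x_h$ does not change afterwards. The copies of $y$ can hold only $b\ell=L/2$ of these nodes. Hence at least $L/2$ of the events $A_h$ occur. The average of $\Pr[A_h]$ is thus at least $\frac14-o(1)$. Fix an $h$ with $\Pr[A_h]\ge\frac15$.

\medskip\noindent
\emph{The hybrids.}
Let $\Prefix(C,i)$ be the following procedure. Choose $k\in\{0,\dots,Q\}$ uniformly, choose a uniformly random sequence of $k$ distinct colors from $C$, and run $\Raise(y',i-1)$ for each color $y'$ in it. The moves of the main call at level $i$, before it starts its subcall for $y$, are distributed as $\Prefix(C_i,i)$. So $A_h$ is decided by the experiment
\begin{equation}\label{eq:exp}
  \Prefix(C_L,L),\ \dots,\ \Prefix(C_{h+1},h+1),\ \text{steps 1--4 of }\Raise(y,h).
\end{equation}
Given $\chi$ and $y$, the sets $C_{h+1},\dots,C_L$ are independent of each other and of the choices in the last part. For $h\le j\le L$, let $q_j$ be the probability of $A_h$ in~\eqref{eq:exp} when $C_{h+1},\dots,C_j$ are replaced by independent uniform sets of $Q$ colors. Thus $q_h\ge1/5$.

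\medskip\noindent
\emph{Proof that $q_L=o(1)$.}
In this hybrid, the prefixes do not depend on $y$. Given $\chi$ and all choices in the prefixes, $x_h$ is still uniform among all left nodes. So step 1 of $\Raise(y,h)$ produces a given outcome $(x,W,S)$ with $x\in S\subseteq\binom Wa$ with probability
\[
  \frac1N\cdot\binom{n-a}{w-a}^{-1}\cdot\rho^{\#S-1}(1-\rho)^{\binom wa-\#S}.
\]
This does not depend on which element of $S$ is $x$. Steps 2--4 use $S$, but make no further use of $x$ or $y$. Hence, given $\chi$, $W$, $S$, and all moves of both players in~\eqref{eq:exp}, the node $x_h$ is uniform in $S$.

If Matcher has not lost, at most $\ell w$ nodes of $S$ are matched to vertices, since these vertices lie in $W$. The variable $\#S-1$ is binomial with parameters $\binom wa-1$ and $\rho$, which gives $\E[1/\#S]\le1/(\rho\binom wa)$. By~\eqref{eq:par},
\[
  q_L\;\le\;\frac{\ell w}{\rho\binom wa}\;=\;O(w^{-\beta/3}).
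\]

\medskip\noindent
\emph{The tests.}
It follows that $q_{j-1}-q_j\ge1/(6L)$ for some $j>h$. We define a test for every pair $h<j\le L$. On input $(\chi,x,C)$, it sets $y=\chi(x)$ and $C_j=C$. For $h<i<j$ it chooses $C_i$ uniformly, and for $i>j$ it generates $C_i$ by steps 1 and 2 of $\Raise(y,i)$. It runs~\eqref{eq:exp} and accepts if $A_h$ occurs. For the pair found above, it accepts a real triple with probability $q_{j-1}$ and an ideal one with probability $q_j$.
\end{proof}

\subsection*{From a test to a distinguisher}

Given a hypergraph $H$ and an $a$-element set $x$, we generate a triple $\Phi(H,x)$ as follows. Keep each hyperedge of $H$ independently with probability $s$. Apply one uniformly random permutation of $[n]$ to the result and to $x$, obtaining $H'$ and $x'$. Choose a uniform set $C$ of $Q$ colors. Give each set in $H'\setminus\{x'\}$ an independent uniform color from $C$. Give every other $a$-element set, including $x'$, an independent uniform color from $[R]\setminus C$. Output this coloring $\chi$ together with $x'$ and $C$.

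\begin{lemma}\label{l:convert}
Fix $x$. If $H$ is a null hypergraph, then $\Phi(H,x)$ is within statistical distance $w^{-a}$ of an ideal triple. If $H$ is a planted hypergraph with a fixed planted set $W\supseteq x$, then $\Phi(H,x)$ is within distance $w^{-a}$ of a real triple.
\end{lemma}

\begin{proof}
In the null case, each set lies in $H'$ independently with probability $sp=Q/R$. So the colors of all sets other than $x'$ are uniform and independent, also given $C$ and $x'$. The only difference from an ideal triple is that $\chi(x')$ avoids $C$. The distance is $Q/R\le w^{-a}$.

In the planted case, let $W'$ be the image of $W$. Then $x'$ is uniform, and $W'$ is a uniform $w$-element superset of it. Generate $S$ from $x'$ and $W'$ as in step 1, and let $H_0$ be an independent random hypergraph of density $sp$. By the definition of $\rho$, we may take $H'\setminus\{x'\}=(S\cup H_0)\setminus\{x'\}$.

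Condition on $(x',W',S)$, both here and in the generation of a real triple. In both distributions, the colors outside $S$ are uniform, and independent of each other and of the pair $(\chi|_S,C)$. In both, $\chi$ is injective on $S$ except with probability at most $(\#S)^2/Q\le w^{-a}$. When it is injective, we have $\chi(S\setminus\{x'\})\subseteq C$ and $\chi(x')\notin C$. The pairs with these properties form one orbit under permutations of the colors, and both distributions are invariant under these permutations. So the two distributions agree conditionally on injectivity, and the bound follows.
\end{proof}

The two lemmas give advantage about $1/(6L)$, and we have only one hypergraph. Because $\Phi$ uses a small random part of it, the advantage can still be amplified.

\begin{lemma}\label{l:conc}
Let $H$ be a random subset of a finite set, with elements included independently. Let $F$ map subsets to $[0,1]$. Let $g(H)$ be the expected value of $F$ on the set obtained by keeping each element of $H$ independently with probability $s$. Then for $\theta>0$ and $t=\lfloor1/s\rfloor$,
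\[
  \Pr\big[\,|g(H)-\E g|\ge\theta\,\big]\le2\exp(-2\theta^2t).
\]
\end{lemma}

\begin{proof}
Choose disjoint sets $B_1,\dots,B_t$ independently of $H$: each element independently joins $B_i$ with probability $s$ for each $i$, and otherwise joins none. Let
\[
  X=\frac1t\sum_{i\le t}\big(F(H\cap B_i)-\E_HF(H\cap B_i)\big).
\]
Then $\E_BX=g(H)-\E g$. For fixed $B_1,\dots,B_t$, the terms are independent and centered, and each ranges over an interval of length $1$. By Jensen's inequality and Hoeffding's lemma, for all real $u$,
\[
  \E_H\exp\big(u(g(H)-\E g)\big)\;\le\;\E_B\E_H\exp(uX)\;\le\;\exp\big(u^2/(8t)\big).
\]
Apply Markov's inequality with $u=\pm4\theta t$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p:reduction}.]
Let $\theta=1/(50L)$. For a test $f$ from lemma~\ref{l:test}, let $\mu_f$ be its probability of accepting an ideal triple. For fixed $H$ and $x$, let $g_f(H,x)$ be its probability of accepting $\Phi(H,x)$.

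On input $H$, the distinguisher estimates $\mu_f$ and $g_f(H,x)$ for all tests $f$ and all $N$ sets $x$. With $\poly(N)$ simulations, all estimates are within $\theta$ with probability $1-o(1)$. It answers ``planted'' if some estimate of $g_f(H,x)$ exceeds the estimate of $\mu_f$ by more than $4\theta$. The running time is $\tau N^{O(\ell)}$.

Lemma~\ref{l:conc} applies to $g_f(\cdot,x)$ in the null model, and in the planted model once $W$ is fixed. Its bound is $\exp(-n^{\Omega(1)})$, because $\theta^2t=\Omega(w^{\beta/2-\beta/3})$.

In the null model, lemma~\ref{l:convert} and a union bound show that with probability $1-o(1)$, all estimated differences are at most $3\theta+w^{-a}<4\theta$. In the planted model, fix $W$, any $x\subseteq W$, and the test with advantage $1/(6L)$. With probability $1-o(1)$, its estimated difference is at least $1/(6L)-3\theta-w^{-a}>4\theta$. So the answer is correct with probability $1-o(1)$ in both cases.
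\end{proof}

\appendix

\section{The slow strategy of Feldman, Friedman, and Pippenger}\label{a:ffp}

This is the argument of~\cite[proposition 1]{FFP}, written with capacities.

\begin{proof}[Proof of lemma~\ref{l:ffp}.]
The empty matching is safe because $\ell e\ge1$. Suppose $(x,y)$ is retracted. For sets without $x$, the value of $\sigma$ does not decrease. For a set $S$ containing $x$, the freed unit at $y$ pays for $x$, so the new $\sigma(S)$ is at least the old $\sigma(S\setminus\{x\})$.

Now let $M$ be safe with $\#M<K$. Call a set of at most $K$ unmatched nodes \emph{tight} if $\sigma$ vanishes on it. A set $S$ of unmatched nodes with $K\le\#S\le2K$ has at least $eK$ neighbors, so
\[
  \sigma(S)\ge\ell eK-\#M-2K>0 .
\]
In particular, tight sets have fewer than $K$ elements. Since free capacities are nonnegative, $\sigma$ is submodular. For tight sets $S$ and $S'$ this gives
\[
  \sigma(S\cup S')\le\sigma(S)+\sigma(S')-\sigma(S\cap S')\le0 .
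\]
Hence $\#(S\cup S')<K$, and $S\cup S'$ is tight.

Let $U$ be the union of all tight sets that do not contain $x$. It is tight, so $\#(U\cup\{x\})\le K$ and $\sigma(U\cup\{x\})\ge0$. Therefore $x$ has a neighbor $y\notin\N(U)$ with positive free capacity. Add the edge $(x,y)$. On sets without $x$, this lowers $\sigma$ by at most $1$, and on the tight ones it changes nothing. So the new matching is safe.
\end{proof}

\section{Games with a bounded number of rounds}\label{a:greedy}

\begin{proof}[Proof of lemma~\ref{l:greedy}.]
Matcher stores edges in levels $1,2,\dots$. Each level stores at most $2K$ edges, and at most $12d$ at any right node. A right node with $12d$ edges in a level is \emph{full} in that level. A stored edge is \emph{live} if it belongs to the matching, and \emph{dead} otherwise. A retraction only makes its edge dead.

If a requested node has a stored edge, this edge becomes live. Otherwise, we find the first level in which the node has a neighbor that is not full, and insert this edge. If the level now has $2K+1$ edges, we discard its dead edge that was inserted earliest.

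A discarded edge is the oldest of at least $K+1$ dead edges in its level. So any $K$ consecutive insertions in a level concern distinct left nodes.

Let $n_i\ge1$ be the total number of insertions in level $i$. Divide the game into $\lceil n_i/K\rceil$ periods with at most $K$ of them each. During one period, at most $m=\min\{3K,n_i\}$ edges are ever stored in level $i$. So at most $m/(12d)$ right nodes are ever full there. A left node inserted in level $i+1$ during the period has all its neighbors among them. If there were $\lfloor m/12\rfloor+1\le K$ such insertions, their left nodes would be distinct and would violate expansion. Hence
\[
  n_{i+1}\;\le\;\lceil n_i/K\rceil\cdot\min\{3K,n_i\}/12\;\le\;n_i/2 .
\]
Since $n_1\le T$, at most $1+\log T$ levels are used, and the load is $O(d\log T)$. A request inspects $D$ counters per level. The dead edges of a level are kept in a balanced search tree, at cost $O(\log K)$ per operation.
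\end{proof}

\section{Expansion of the colored graph}\label{a:exp}

\begin{proof}[Proof of lemma~\ref{l:exp}.]
For a left set $S$, let $v(S)$ be the number of vertices it covers, and let $m(S)=\#S-\#\chi(S)$. We show that with probability $1-o(1)$, all $S$ with $\#S\le K$ satisfy $v(S)\ge e\cdot m(S)$. Since $b\ge e$, this implies
\[
  \#\N(S)=v(S)+b\cdot\#\chi(S)\ge e\#S .
\]

Suppose $v(S)<e\cdot m(S)$. Remove the nodes whose color occurs only once in $S$. This preserves $m(S)$ and does not increase $v(S)$. So it suffices to exclude sets with $m(S)=m\ge1$, size $k\le\min\{2m,K\}$, and fewer than $em$ vertices.

Fix $m$ and $k$. There are at most $\sum_{v<em}n^v/v!\le3n^{em}$ choices for the set of covered vertices. This set has at most $aK$ elements, so it leaves at most $(aK)^{2am}$ choices for $S$. If $m(S)=m$, then in a fixed ordering of $S$, some $m$ nodes repeat an earlier color. This has probability at most $2^{2m}(K/R)^m$. Summing over $k$ and $m$, the failure probability is at most
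\[
  \sum_{m\ge1}6m\left(\frac{4\,n^{e}(aK)^{2a}K}{R}\right)^{m}.
\]
By~\eqref{eq:par}, the quantity in parentheses is $O(n^{-2\alpha})$. So the sum is $o(1)$.
\end{proof}

\section{Related work}

\textbf{Efficient strategies in expanders.}
The algorithm of Aggarwal et al.~\cite[theorem 2.2.7]{ABCRSS} applies to graphs that still expand after each left node loses half of its edges. Ideas from it underlie the algorithmic results on tree embeddings and disjoint paths in~\cite{DK,DKN,DN}, which also assume more than vertex expansion. Theorem~\ref{th:hard} shows that, under the conjecture, the matching game needs such an extra assumption. The closure operation of section~\ref{s:poly} resembles the one used for expanders in proof complexity~\cite{AR}. Here it has to be computed efficiently.

\medskip\noindent
\textbf{Load balancing with departures.}
Azar, Broder, and Karlin~\cite{ABK} proved a polynomial lower bound for temporary tasks with restricted assignment. Bansal and Kuszmaul~\cite{BK} showed how oblivious deletions defeat natural balls-into-bins strategies. Building up load and then keeping only the useful requests is an idea from this line of work. Those lower bounds do not involve computation. On our graphs, constant load is possible, and only the running time stands in the way.

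\medskip\noindent
\textbf{Computational lower bounds for online problems.}
For online set cover, requiring polynomial time costs an additional logarithmic factor~\cite{Kor}. For online stochastic matching, the optimal policy is hard to approximate within some constant~\cite{TY}. In theorem~\ref{th:hard} the gap is between a constant and a power of $N$. Planted non-expanding sets were used as a cryptographic assumption by Applebaum, Barak, and Wigderson~\cite{ABW}. Lemma~\ref{l:conc} is a tail bound in the style of~\cite{GLSS}, and amplifying an advantage by sampling from a single planted instance follows Hirahara and Shimizu~\cite{HS}.

\end{document}
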